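# Exact steady states of a quantum-optical magnet: superradiance with Néel order in a blockaded spin lattice with photon loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory predicts that a Rydberg-dressed spin lattice in a lossy cavity has a steady state that is both antiferromagnetic and superradiant (AFM+SR). We determine the actual long-time state of the master equation in two limits, with no factorization and no assumption of thermalization. (R1): When the coupling $g$ grows and the cavity detuning $\omega_0$ shrinks at fixed $g\omega_0$, the spins of a blockaded lattice approach the state $e^{bX^2/N}/Z$. Here $X$ is the operator that couples to the light and $b=2g^2\omega_0^2/\kappa^4$. (R2): As $N\to\infty$, this state is superradiant at large $b$ in every dimension. We prove that it also has Néel long-range order in high dimensions, and that it has none in one dimension. On the square lattice, coexistence follows from published Monte Carlo results. (R3): At weak coupling and finite interaction there is a curve of cavity parameters on which the square lattice relaxes exactly to Onsager's Ising distribution, with a Néel transition at a closed-form cavity linewidth. In both limits the thermodynamic limit is taken last.

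## I. Introduction and key results

Atoms in an optical resonator can interact with their neighbors through Rydberg levels and with all other atoms through the light. Gelhausen, Buchhold, Rosch and Strack [1] proposed a minimal model of this competition. Their central prediction is a steady state, AFM+SR, in which a coherent photon field coexists with broken lattice translation symmetry. They factorized the density matrix over sites, took $N\to\infty$ before $t\to\infty$, and assumed a low-entropy initial state. They expected the magnetic order to survive fluctuations in two dimensions but not in one.

The ground state of the closed model is now well understood. Its coexistence phase, first found in mean-field theory [2], has been confirmed by Monte Carlo, linked-cluster and matrix-product methods [3–5]. For the open model, transient dynamics has been studied beyond mean field [6], but the recent steady-state phase diagram of Ref. [7] still factorizes the spins.

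Bezvershenko *et al.* [8] identified the difficulty. If the cavity is replaced by a classical field, every eigenstate of the spins is stationary. Photon fluctuations select among these states only after a time of order $N$. Reference [8] treats this selection by assuming that the matter thermalizes. Exact solutions such as that of Roberts and Clerk [9] concern infinite-range interactions. To our knowledge, it has not been shown that the long-time state of the lattice model can carry both orders. We show this here.

### A. Model: spin lattice coupled to one lossy mode

We take $N=L^d$ spins on a periodic hypercubic lattice, with $L\ge4$ even and coordination number $z=2d$. Let $n_i=(1+\sigma_i^z)/2$. The master equation is

$$
\partial_t\rho=-i[H,\rho]+\kappa\big(2a\rho a^\dagger-\{a^\dagger a,\rho\}\big),\qquad
H=\omega_0a^\dagger a+\frac{g}{\sqrt N}(a+a^\dagger)X+H_s, \tag{1}
$$

$$
H_s=-\sum_i\Delta_in_i+U\sum_{\langle ij\rangle}n_in_j,\qquad X=\sum_i\sigma_i^x .
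$$

For $\Delta_i=\Delta$ this is the model behind the main phase diagram of Ref. [1], in which photon loss is the only dissipation. The bond energy is $U=2V/d$ in the normalization of their mean-field equations.

Results 1 and 2 concern the *blockaded* model, $U=\infty$. Neighboring spins are then never both up, and

$$
H_s=-\sum_i\Delta_in_i,\qquad X=\sum_iX_i,\qquad X_i=Q_i\sigma_i^x,\qquad Q_i=\prod_{j\sim i}(1-n_j). \tag{2}
$$

Thus $X$ is the PXP Hamiltonian. In this model, mean-field theory predicts AFM+SR whenever $g^2\omega_0/(\omega_0^2+\kappa^2)>\Delta/2$ [1].

A *steady state* is a stationary solution of Eq. (1) with finite mean photon number. The two orders are measured by $\langle X^2\rangle/N^2$ and $\langle m_s^2\rangle$, where

$$
m_s=\frac2N\sum_i(-1)^i\sigma_i^z
$$

is the difference between the two sublattice magnetizations.

### B. Result 1: Exact steady state at strong coupling

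Write $X=\sum_x xP_x$ in terms of its spectral projectors. Let $|\alpha_x\rangle$ be the coherent state with amplitude $\alpha_x=-gx/[\sqrt N(\omega_0-i\kappa)]$.

**Theorem 1.** *Consider the blockaded model, with detunings $\Delta_i>0$ that are pairwise distinct, however slightly. Fix $N$, $\kappa$ and $b>0$. Let $g\to\infty$ and $\omega_0\to0^+$ with*

$$
b=2g^2\omega_0^2/\kappa^4 .
$$

*Then every family of steady states satisfies*

$$
\Big\|\rho-\frac1Z\sum_xe^{bx^2/N}P_x\otimes|\alpha_x\rangle\langle\alpha_x|\Big\|_1\to0,\qquad Z=\operatorname{tr}e^{bX^2/N}. \tag{3}
$$

*Moreover $\kappa^2\langle a^\dagger a\rangle/(g^2N)\to\langle X^2\rangle_b/N^2$, where $\langle\cdot\rangle_b$ denotes the spin state $e^{bX^2/N}/Z$.*

The mechanism is simple. A strong cavity field freezes $X$, except at the instants when the quadrature $q=(a+a^\dagger)/\sqrt2$ passes through zero. In the state $|\alpha_x\rangle$, the probability density of $q=0$ is proportional to $e^{-bx^2/N}$. All escape rates from level $x$ carry this same factor, so detailed balance holds for any spectrum of $X$. The Gaussian crossing rate is analogous to that of Marcus theory [10].

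The inhomogeneity serves only to remove conserved quantities. The limit (3) does not depend on it.

### C. Result 2: Coexistence of superradiance and Néel order

**Theorem 2.** *The state $\langle\cdot\rangle_b$ has the following properties.*

1. *For $b<1/2$ it is not superradiant: $\langle X^2\rangle_b=O(N)$.*
2. *For all $d$ and $N$, $\langle X^2\rangle_b/N^2\ge\frac14-\frac{\ln2}{b}$. It is therefore superradiant for $b>4\ln2$.*
3. *There are constants $d_0$ and $C$ such that, for $d\ge d_0$, $b\ge Cd^2$ and $L\to\infty$ through multiples of $4d$,*
$$\liminf\,\langle m_s^2\rangle_b\ge\tfrac34 .$$
4. *For $d=1$ and every $b$, $\langle m_s^2\rangle_b\to0$ as $N\to\infty$.*

Parts 2 and 3 establish AFM+SR in the long-time state, for every initial condition. Mean-field theory predicts AFM+SR throughout the limit of Theorem 1, for all $b$ and $d$. Parts 1 and 4 show where that prediction fails.

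The proof reduces Néel order to a property of the Gibbs state $e^{\beta X}$ of the PXP model. On the square lattice, the quantum Monte Carlo study of Yue *et al.* [11] finds that this state is Néel ordered at low temperature. With that numerical input, coexistence at large $b$ also holds for $d=2$. For large $d$ we prove the required order in Appendices A and B.

### D. Result 3: Onsager steady state at weak coupling

Now take the square lattice at finite $U$, with $\Delta_i=2U$. This is the line through the touching point of the two mean-field transitions in Ref. [1]. To remove conserved quantities, let $X=\sum_iu_i\sigma_i^x$ with $u_i>0$. We require that the numbers $u_i+u_j$ and $|u_i-u_j|$, over all bonds, be nonzero and distinct. The $u_i$ may be arbitrarily close to one.

**Theorem 3.** *Let $\omega_0=\sqrt{3(U^2+\kappa^2)}$. As $g\to0$, the distribution of the $\sigma^z_i$ in every steady state tends to the Gibbs distribution of $H_s$ at the temperature $T$ given by*

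$$
\tanh\frac{U}{2T}=\frac{3U}{2\omega_0}. \tag{4}
$$

*Taking $N\to\infty$ afterwards,*

$$
\langle m_s^2\rangle\to4\left[1-\Big(\frac{U^2+4\kappa^2}{3U^2}\Big)^2\right]^{1/4}\quad\text{for }\kappa<\frac{U}{\sqrt2}, \tag{5}
$$

*and $\langle m_s^2\rangle\to0$ otherwise.*

Photon loss alone thus produces Néel order in two dimensions, up to the critical linewidth $U/\sqrt2$. Mean-field theory gives perfect order here for every $\kappa$.

## II. Master equation for the spin-valued characteristic function

Put $G=g\sqrt{2/N}$ and $p=(a-a^\dagger)/(i\sqrt2)$. The equation for the photon number in a steady state reads

$$
2\kappa\langle a^\dagger a\rangle=i\frac{g}{\sqrt N}\langle X(a-a^\dagger)\rangle .
$$

The Cauchy–Schwarz inequality then gives

$$
\langle a^\dagger a\rangle\le \frac{g^2\langle X^2\rangle}{N\kappa^2}. \tag{6}
$$

The same estimate bounds the photon number along the time evolution. Hence time averages have limit points, and these are steady states.

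For $\zeta=\xi+i\eta$, define the spin operator

$$
\chi(\zeta)=\operatorname{tr}_{\rm cav}\big[\rho\,e^{i(\xi q+\eta p)}\big],\qquad \|\chi(\zeta)\|\le1 .
$$

Denote blocks by $A_{xx'}=P_xAP_{x'}$ and put $\delta=x-x'$. The stationary form of Eq. (1) is

$$
\Big[-(\kappa\xi+\omega_0\eta+G\delta)\partial_\xi+(\omega_0\xi-\kappa\eta)\partial_\eta-\tfrac\kappa2|\zeta|^2-\tfrac i2G(x+x')\eta\Big]\chi_{xx'}=i[H_s,\chi]_{xx'}. \tag{7}
$$

Its characteristics obey $\dot\zeta_t=-(\kappa-i\omega_0)\zeta_t-G\delta$, with $\zeta_0=\zeta$. Integrating along them gives, for any $t$,

$$
\chi_{xx'}(\zeta)=e^{-\Phi_t}\chi_{xx'}(\zeta_t)-i\int_0^te^{-\Phi_s}[H_s,\chi(\zeta_s)]_{xx'}\,ds, \tag{8}
$$

$$
\Phi_t=\int_0^t\Big[\tfrac\kappa2|\zeta_s|^2+\tfrac i2G(x+x')\operatorname{Im}\zeta_s\Big]ds .
$$

If $H_s$ is dropped, the diagonal block of Eq. (7) is solved by the characteristic function of $|\alpha_x\rangle$:

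$$
c_x(\zeta)=e^{-|\zeta|^2/4+i\xi q_x+i\eta p_x},\qquad (q_x,p_x)=-\frac{Gx\,(\omega_0,\kappa)}{\omega_0^2+\kappa^2}. \tag{9}
$$

## III. Derivation and detailed discussion of results

### A. Result 1: Exact steady state at strong coupling

In this subsection, constants may depend on $N$, $\kappa$, $b$ and $H_s$, but not on $G$ or $\zeta$. Put $r=\sqrt{b/N}$. Then $\omega_0=r\kappa^2/G$, $q_x\to-rx$ and $p_x=O(G)$. Let $\sigma_x=\chi_{xx}(0)$ and $\epsilon=G^{-2/3}\ln G$.

#### 1. Off-diagonal blocks are small

Let $\delta\ne0$, $\omega_0\le\kappa$ and $0\le s\le1/\kappa$. The function $f(s)=\operatorname{Re}(e^{(\kappa-i\omega_0)s}\zeta_s)$ has derivative $-G\delta e^{\kappa s}\cos\omega_0s$. It is therefore monotone, with $|f'|\ge G|\delta|/2$.

Since $|\zeta_s|\ge|f(s)|/e$, we obtain $\operatorname{Re}\Phi_t\ge cG^2t^3$ for $t\le1/\kappa$ and every starting point $\zeta$. Joining successive time intervals gives $\operatorname{Re}\Phi_t\ge cG^2\min(t^3,t)$ for all $t$, with a new constant $c>0$. Consequently

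$$
\int_0^\infty|e^{-\Phi_t}|\,dt=O(G^{-2/3}),\qquad \chi_{xx'}(\zeta)=O(G^{-2/3}), \tag{10}
$$

where the second bound follows from Eq. (8) with $t\to\infty$.

#### 2. Diagonal blocks are coherent states

Let $h=(H_s)_{xx}$. By Eq. (10), $[H_s,\chi]_{xx}=[h,\chi_{xx}]+O(G^{-2/3})$. Integrate Eq. (7) along the characteristic up to $t=2\kappa^{-1}\ln G$, including $h$ in the homogeneous part:

$$
\chi_{xx}(\zeta)=\frac{c_x(\zeta)}{c_x(\zeta_t)}\,e^{-iht}\chi_{xx}(\zeta_t)e^{iht}+O(\epsilon).
$$

Here $|\zeta_t|=|\zeta|/G^2$, so the prefactor has modulus at most $e^{-|\zeta|^2/8}$ for large $G$.

By Eq. (6), $\|\chi(\zeta_t)-\chi(0)\|\le|\zeta_t|\langle q^2+p^2\rangle^{1/2}=O(|\zeta|/G)$. Also $|c_x(\zeta_t)-1|=O(|\zeta|/G)$. Hence

$$
\chi_{xx}(\zeta)=c_x(\zeta)e^{-iht}\sigma_xe^{iht}+O(\epsilon).
$$

At $\zeta=0$ this relation shows that the rotation changes $\sigma_x$ only by $O(\epsilon)$. Therefore, uniformly in $\zeta$,

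$$
\chi_{xx}(\zeta)=c_x(\zeta)\sigma_x+O(\epsilon). \tag{11}
$$

#### 3. Crossing rates

Insert Eqs. (10) and (11) into Eq. (8), with $\zeta=0$ and $\delta\neq0$. Writing $\mathsf H=(H_s)_{xx'}$, we find

$$
\chi_{xx'}(0)=-i\big(I_{x'}\mathsf H\sigma_{x'}-I_x\sigma_x\mathsf H\big)+O(\epsilon G^{-2/3}),\qquad I_y=\int_0^\infty e^{-\Phi_t}c_y(\zeta_t)\,dt .
$$

The error is $o(1/G)$.

Substitute $t=s/(G|\delta|)$. At fixed $s$ we have $\operatorname{Re}\zeta_t\to-s\operatorname{sgn}\delta$ and $\operatorname{Im}\zeta_t=O(G\omega_0t^2)=O(G^{-2})$. It follows that $p_y\operatorname{Im}\zeta_t\to0$ and $\Phi_t\to0$.

For $t\le1/\kappa$, the bound $|\zeta_t|\ge s/(2e)$ provides a Gaussian dominating function. Later times contribute $O(e^{-cG^2})$. Thus

$$
G|\delta|\,I_y\to\int_0^\infty e^{-s^2/4+isry\operatorname{sgn}\delta}\,ds=e^{-r^2y^2}\big(\sqrt\pi+i\theta_y\big), \tag{12}
$$

where $\theta_y$ is real and also depends on the sign of $\delta$.

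#### 4. Detailed balance

Define $\tau_x=e^{-r^2x^2}\sigma_x$ and $\tau=\sum_x\tau_x$. At $\zeta=0$ and $x=x'$, Eq. (7) gives $[H_s,\chi(0)]_{xx}=0$. Since $\tau$ is block diagonal,

$$
0=\operatorname{tr}\big(\tau[H_s,\chi(0)]\big)=\sum_{x\ne x'}\operatorname{tr}\big(B_{xx'}^\dagger\chi_{xx'}(0)\big),\qquad B_{xx'}=\mathsf H\tau_{x'}-\tau_x\mathsf H .
$$

The diagonal terms vanish exactly, because $\tau_x$ commutes with $\sigma_x$.

Multiply by $iG$ and pass to any subsequence along which $\tau$ converges. Equation (12) gives

$$
0=\sum_{x\ne x'}\frac1{|x-x'|}\Big[\sqrt\pi\operatorname{tr}B_{xx'}^\dagger B_{xx'}+i\theta_{x'}\operatorname{tr}(B_{xx'}^\dagger\mathsf H\tau_{x'})-i\theta_x\operatorname{tr}(B_{xx'}^\dagger\tau_x\mathsf H)\Big].
$$

The last two traces are real, since each is a difference of traces of products of two Hermitian matrices. Taking the real part gives $B_{xx'}=0$. In addition, $[h,\sigma_x]=O(G^{-2/3})$ by Eqs. (7) and (10). Every limit point of the spin state therefore has the form

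$$
e^{bX^2/N}\tau,\qquad[\tau,X]=[\tau,H_s]=0. \tag{13}
$$

So far $X$ and $H_s$ could be any Hermitian matrices. In the blockaded model, $[H_s,Q_i\sigma_i^\pm]=\mp\Delta_iQ_i\sigma_i^\pm$, and these $2N$ eigenvalues are distinct. Linear combinations of repeated commutators of $H_s$ with $X$ therefore isolate each $Q_i\sigma_i^\pm$. These operators generate all matrices on the blockaded space. Hence $\tau=1/Z$.

For exactly equal detunings, Eq. (13) still holds. In that case $\tau$ is fixed by the conserved quantities of the initial state.

#### 5. The joint state

Fourier inversion expresses $\langle\alpha_x|\rho_{xx'}|\alpha_{x'}\rangle$ as an integral of $\chi_{xx'}$ against a kernel whose modulus is a Gaussian of fixed width. By Eqs. (10) and (11), this matrix element equals $\delta_{xx'}\sigma_x+O(\epsilon)$.

The projector $\sum_xP_x\otimes|\alpha_x\rangle\langle\alpha_x|$ thus has probability $1-O(\epsilon)$. Projecting onto it changes $\rho$ by $O(\sqrt\epsilon)$ in trace norm, which proves Eq. (3). Finally, Eq. (3) gives the asymptotic lower bound on the photon number, and Eq. (6) gives the matching upper bound. ∎

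### B. Result 2: Coexistence of superradiance and Néel order

Let $\omega_\beta$ be the state $e^{\beta X}/\operatorname{tr}e^{\beta X}$. A Gaussian integral gives

$$
\langle\cdot\rangle_b=\int\nu(d\beta)\,\omega_\beta,\qquad\nu(d\beta)\propto e^{-N\beta^2/4b}\operatorname{tr}e^{\beta X}\,d\beta. \tag{14}
$$

Conjugation by $\prod_i\sigma_i^z$ reverses $X$ and preserves $m_s$. Thus $\nu$ is even, and it suffices to study $\beta\ge0$. We use the bounds

$$
e^{\beta N/2}\le\operatorname{tr}e^{\beta X}\le(\cosh\beta)^N\operatorname{tr}1,\qquad\operatorname{tr}1\le2^N. \tag{15}
$$

For the lower bound, polarize one sublattice along $x$ and leave the other down. This state has $\langle X\rangle=N/2$. For the upper bound, expand each diagonal element of $e^{\beta X}$ in spin-flip histories and drop the blockade condition.

#### 1. Superradiance

Since $\cosh\beta\le e^{\beta^2/2}$, Eq. (15) implies $\operatorname{tr}e^{b'X^2/N}/\operatorname{tr}1\le(1-2b')^{-1/2}$ for $b'<1/2$. Choose $b<b'<1/2$. Using $Z\ge\operatorname{tr}1$, we get

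$$
\langle X^2\rangle_b/N\le(b'-b)^{-1}(1-2b')^{-1/2}.
$$

This proves part 1.

The function $f(b)=\ln(Z/\operatorname{tr}1)$ is convex and vanishes at $b=0$. Since $\|X\|\ge N/2$,

$$
b\langle X^2\rangle_b/N=bf'(b)\ge f(b)\ge bN/4-N\ln2 .
$$

This proves part 2.

#### 2. Néel order

By Eq. (15), the $\nu$-probability of $|\beta|\le\beta_0$ is at most

$$
\beta_0\sqrt{N/\pi b}\;e^{N(\beta_0+\ln2-b/4)} .
$$

This vanishes as $N\to\infty$ when $b>4(\beta_0+\ln2)$. So, in any dimension, uniform Néel order of $\omega_\beta$ for $\beta\ge\beta_0$ implies Néel order of $\langle\cdot\rangle_b$ for these $b$. Part 3 now follows from a proposition proved in Appendix B.

**Proposition.** *For sufficiently large $d$, all $L$ divisible by $4d$, and all $\beta\ge320z^2$, one has $\omega_\beta(m_s^2)\ge3/4$.*

#### 3. One dimension

By Eq. (15), $\nu$ concentrates on $|\beta|\le4b+1$. In the history expansion, $\omega_\beta$ is a classical chain. Its site variables are periodic single-spin histories, of total weight $2\cosh\beta$. Its transfer kernel equals one for compatible histories and zero otherwise.

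The history that always stays down has weight one and is compatible with every other history. Hence the square of the kernel lies between $1$ and $2\cosh\beta$. The transfer operator therefore has a simple leading eigenvalue and a gap, uniformly for bounded $\beta$. Correlations decay exponentially, which proves part 4. ∎

### C. Result 3: Onsager steady state at weak coupling

#### 1. Limiting equation

At $\Delta=2U$ we have $H_s=\frac U4\sum_{\langle ij\rangle}\sigma_i^z\sigma_j^z$, up to a constant. Decompose $X=\sum_EA_E$, where $A_E$ lowers $H_s$ by $E\in\{0,\pm U,\pm2U\}$ and $A_{-E}=A_E^\dagger$.

Let $\lambda=g/\sqrt N$, $\sigma=\operatorname{tr}_{\rm cav}\rho$ and $\mu=\operatorname{tr}_{\rm cav}(a\rho)$. Stationarity gives

$$
[H_s,\sigma]=-\lambda[X,\mu+\mu^\dagger],\qquad
i[H_s,\mu]+(\kappa+i\omega_0)\mu=-i\lambda X\sigma-i\lambda[X,R],
$$

with $R=\operatorname{tr}_{\rm cav}[(a^2+a^\dagger a)\rho]$. By Eq. (6), $R=O(\lambda)$.

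Thus every limit point $\sigma_0$ commutes with $H_s$, and

$$
\mu/\lambda\to-i\sum_Ec_EA_E\sigma_0,\qquad c_E=[\kappa+i(\omega_0-E)]^{-1}.
$$

Projecting the first stationarity equation onto the eigenspaces of $H_s$ gives the Davies form [12]:

$$
\sum_E\Big\{w_E\big(A_E\sigma_0A_E^\dagger-\tfrac12\{A_E^\dagger A_E,\sigma_0\}\big)-i\operatorname{Im}c_E\,[A_E^\dagger A_E,\sigma_0]\Big\}=0,\qquad w_E=\frac{2\kappa}{\kappa^2+(\omega_0-E)^2}. \tag{16}
$$

#### 2. An exactly thermal curve

Lorentzian rates can cool a spin system [13], but in general they violate detailed balance [14]. Here

$$
\frac{w_E}{w_{-E}}=\frac{1+t_E}{1-t_E},\qquad t_E=\frac{2\omega_0E}{\kappa^2+\omega_0^2+E^2}.
$$

The rates are thermal if $t_E=\tanh(E/2T)$ for both $E=U$ and $E=2U$. This is the single condition $t_{2U}=2t_U/(1+t_U^2)$. It simplifies to $\omega_0^2=3(U^2+\kappa^2)$, and then $t_U=3U/(2\omega_0)$.

On this curve, let $\rho_T\propto e^{-H_s/T}$ and write $\sigma_0=\rho_T\tau$. The operator $\tau$ is Hermitian and commutes with $H_s$. Since $w_EA_E\rho_T=w_{-E}\rho_TA_E$, Eq. (16) becomes $\mathcal K\tau=0$. Here $\mathcal K$ is the Heisenberg-picture generator of Eq. (16) with the sign of its commutator term reversed. It preserves expectations in $\rho_T$, so

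$$
0=\operatorname{tr}\rho_T\,\mathcal K(\tau^2)=\sum_Ew_E\operatorname{tr}\rho_T[A_E,\tau]^\dagger[A_E,\tau].
$$

Thus $\tau$ also commutes with $X$. This step is the standard commutant argument [12].

Write $\sigma_i^z=r_i^++r_i^-$, where $r_i^\pm$ raise and lower $\sigma_i^x$. The four terms $r_i^\pm r_j^\pm$ of a bond are eigenoperators of $[X,\cdot]$ with eigenvalues $\pm2u_i\pm2u_j$. All these eigenvalues are distinct, so each term lies in the algebra generated by $X$ and $H_s$.

Commutators of these terms with their adjoints give $\sigma_i^x\pm\sigma_j^x$. Hence $\tau$ commutes with every $\sigma_i^x$ and every $\sigma_i^z\sigma_j^z$. It follows that $\tau=1+c\prod_i\sigma_i^x$. The second term does not affect the distribution of the $\sigma_i^z$, which proves Eq. (4).

The square-lattice Ising model with coupling $U/4$ has spontaneous order $[1-\sinh^{-4}(U/2T)]^{1/8}$ when $\sinh(U/2T)>1$, and none otherwise [15]. Equation (4) gives $\sinh^{-2}(U/2T)=(U^2+4\kappa^2)/(3U^2)$. This proves Eq. (5). ∎

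### D. Discussion of the range of validity

The order of limits is essential. In Theorems 1 and 2 it is $U\to\infty$, then $t\to\infty$, then $g\to\infty$, and finally $N\to\infty$. The crossing rates contain the factor $e^{-bx^2/N}$. We therefore expect Eq. (3) to set in only when $g/\kappa$ is exponentially large in $N$, and we do not expect the last two limits to commute.

Accordingly, we prove that AFM+SR occurs in steady states along sequences of growing systems and couplings. We do not determine the phase diagram at fixed $g$ as $N\to\infty$. The dimension $d_0$ is large and has not been optimized, and coexistence for $d=2$ relies on Ref. [11]. Spontaneous emission is not included.

## IV. Conclusions and future directions

The coexistence predicted in Ref. [1] does not depend on factorizing the spins or on preparing a low-entropy state. At strong coupling, photon loss selects the explicit state (3), which has both orders at large $b$ in high dimensions and no Néel order in one dimension. At weak coupling, the same loss can prepare Onsager's antiferromagnet exactly.

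Two problems remain open. One is a proof of Néel order for the square-lattice PXP model, which would remove the numerical input from Result 2. The other is the thermodynamic limit at fixed coupling, where detailed balance is lost and the thermalization approach of Ref. [8] still awaits a proof.

## Appendix A: Energy cost of domain walls

Define $s_i=(-1)^i(2Q_i-1)=\pm1$. Call a bond a *wall* if its two values of $s$ differ, or equivalently if $Q_i=Q_j$. Let $W$ be the number of walls. We show that, for large $z$,

$$
X+\frac W{2z}\le\frac N2+\frac N{z^3}. \tag{A1}
$$

The reduction to a site and its neighbors is inspired by Kahn's entropy method for the classical hard-core gas [16].

Put $\varphi_i=\sum_{j\sim i}Q_j$ and

$$
h_i=\frac{\varphi_i}2+\frac z2(1-Q_i)-\sum_{j\sim i}X_j,\qquad W_i=Q_i\varphi_i+(1-Q_i)(z-\varphi_i).
$$

Then $\sum_ih_i=z(N/2-X)$ and $\sum_iW_i=2W$. It therefore suffices to prove $h_i-W_i/4+z^{-2}\ge0$.

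Fix all spins on the sublattice of $i$. Then $\varphi=\varphi_i$ is a number. Exactly $\varphi$ neighbors of $i$ are unconstrained qubits, and the others are down. On these qubits, $Q_i$ is the projector $|0\rangle\langle0|$ onto the all-down state. Substitution gives

$$
h_i-\frac{W_i}4+z^{-2}=Y-\Big(\frac z4+\frac\varphi2\Big)|0\rangle\langle0|,\qquad Y=\sum_{j=1}^\varphi(1-\sigma_j^x)+\frac{z-\varphi}4+z^{-2}.
$$

This operator is nonnegative if $(z/4+\varphi/2)\langle0|Y^{-1}|0\rangle\le1$.

In the state $|0\rangle$, the sum in $Y$ is twice a binomial variable with parameters $(\varphi,\frac12)$. So $Y$ has variance $\varphi$, and its mean $\bar Y$ satisfies $z/4+\varphi/2\le\bar Y-\varphi/4$. We also have the identity

$$
\langle Y^{-1}\rangle=\frac1{\bar Y}\Big(1+\frac{\mathcal R}{\bar Y}\Big),\qquad\mathcal R=\Big\langle\frac{(Y-\bar Y)^2}{Y}\Big\rangle .
$$

It is thus enough to show $\mathcal R\le\varphi/4$.

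- If $\varphi\le z/2$, then $Y\ge z/8$. Hence $\mathcal R\le8\varphi/z\le\varphi/4$ for $z\ge32$.
- If $\varphi>z/2$, Hoeffding's inequality shows that $Y\ge\varphi/2$ except with probability $e^{-\varphi/8}$. Since $Y\ge z^{-2}$ always, $\mathcal R\le2+z^4e^{-z/16}$. This is below $z/8<\varphi/4$ for large $z$.

This proves Eq. (A1).

## Appendix B: Néel order in the PXP Gibbs state

This appendix proves the Proposition. The classical hard-core gas is known to order in high dimensions [16]. Chessboard estimates [17] have been combined with isoperimetry inside large blocks in that classical setting [18].

### 1. Histories

Expanding $\operatorname{tr}e^{\beta X}$ gives a probability measure on $\beta$-periodic histories of blockaded configurations. Flip times are weighted by Lebesgue measure, and the configuration at a fixed time has the diagonal distribution of $\omega_\beta$.

Let $\mathcal N$ be the total number of flips. The Feynman–Kac formula, Eq. (15), Eq. (A1) and $X\le N$ give

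$$
\mathbb E\,e^{\frac1{2z}\int_0^\beta W dt}=\frac{\operatorname{tr}e^{\beta(X+W/2z)}}{\operatorname{tr}e^{\beta X}}\le2^Ne^{\beta N/z^3},\qquad
\mathbb E\,e^{\mathcal N}=\frac{\operatorname{tr}e^{e\beta X}}{\operatorname{tr}e^{\beta X}}\le e^{2\beta N}. \tag{B1}
$$

The measure is reflection positive in planes through sites and in planes of constant time. Indeed, conditioned on the history in such a pair of planes, the two halves are independent and their distributions are mirror images.

Tile space-time by closed reflected blocks, with an even number in each direction. The chessboard estimate [17] applies to a reflection-symmetric event that depends on a single block. It states that the probability of the event in $n$ specified blocks is at most $\mathbb P(\text{event in all blocks})^{n/\#\text{blocks}}$.

### 2. Disordered cubes are rare

Let $\ell=z-1$. For each site $j$, let $m_j$ be the mean of $s_i$ over the cube $j+\{1,\dots,\ell\}^d$. It depends only on the spins in $j+\{0,\dots,z\}^d$. Call $j$ *bad* if $|m_j|<9/10$.

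Tile space by these closed cubes of side $z$. Tile time by an even number of intervals of length $t_0\in[1/(480z),1/(240z)]$. Call a block bad if its cube is bad at the midpoint of its time interval.

The Efron–Stein inequality bounds the variance $1-m_j^2$ by the sum of the mean variances along coordinate lines. Every nonconstant line contains a wall. The cube therefore contains at least $(1-|m_j|)\ell^{d-1}$ walls.

Suppose that a bad block contains $k$ changes of the $s_i$ in its cube. Then $|m_j|\le9/10+2k/\ell^d$ throughout its time interval. At each of these times the cube contains at least $\ell^{d-1}/10-2k/\ell$ walls.

One flip changes at most $z$ of the $s_i$. The inner cubes of the tiling are disjoint and cover a fraction $(1-1/z)^d\ge1/2$ of the sites. So if all blocks are bad,

$$
\int_0^\beta W\,dt\ge\frac1\ell\Big(\frac{\beta N}{20}-2t_0z\,\mathcal N\Big).
$$

Then either $\mathcal N\ge3\beta N$ or $\int W dt\ge\beta N/(40z)$. For $z\ge320$ and $\beta\ge320z^2$, Eq. (B1) and Markov's inequality give

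$$
\mathbb P(\text{all blocks bad})\le e^{-\beta N}+2^Ne^{\beta N/z^3-\beta N/(80z^2)}\le2e^{-\beta N/(160z^2)} .
$$

There are $N\beta/(z^dt_0)$ blocks. Among any $n$ sites in a two-dimensional coordinate plane, at least $n/z^2$ are congruent modulo $z$ and so belong to one tiling. By the chessboard estimate, all $n$ sites are bad at a given time with probability at most $y^n$, where

$$
y=\big[2e^{-z^{d-2}t_0/160}\big]^{1/z^2}.
$$

This number tends to zero faster than exponentially in $d$.

### 3. Peierls argument

For adjacent sites, the values of $m_j$ differ by at most $2/\ell$. So if two sites in a coordinate plane are not bad and have opposite signs of $m_j$, bad sites separate them within that plane.

A minimal separating set contains a chain of $n$ bad sites, connected through edges or corners. This chain either surrounds one of the two sites or winds around the torus, in which case $n\ge L$. There are at most $C_1^n$ such chains of either kind, with an absolute constant $C_1$. Separation thus has probability $O(y)$, uniformly in $L$ and $\beta$.

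Any two sites are joined by at most $d$ axis-parallel segments. Hence $\mathbb E\,m_jm_{j'}\ge0.81-O(dy)$. Averaging over $j$ and $j'$ gives, for large $d$,

$$
\omega_\beta(\bar s^{\,2})\ge0.8,\qquad\bar s=\frac1N\sum_is_i. \tag{B2}
$$

### 4. Staggered magnetization

For the even sublattice, define $F_e=\sum Q_i$, $X_e=\sum Q_i\sigma_i^x$ and $S_e=\sum Q_i\sigma_i^z$. Define $F_o$, $X_o$ and $S_o$ likewise for the odd sublattice. From $n_i=Q_i(1+\sigma_i^z)/2$ we get

$$
m_s=\bar s+\frac2N(S_e-S_o). \tag{B3}
$$

Once the odd spins are fixed, $X_e$ and $S_e$ are total Pauli operators of $F_e\le N/2$ qubits. Thus $X_e^2+S_e^2\le F_e(F_e+2)$, which gives $S_e^2\le N(F_e-X_e+1)$. The same bound holds on the odd sublattice.

Counting bonds gives $F_e+F_o\le N/2+W/z$. The Gibbs variational formula and Eq. (15) give $\omega_\beta(X)\ge N/2-N\ln2/\beta$. Combining these with Eq. (A1),

$$
\omega_\beta(F_e+F_o-X)\le N\Big(\frac{3\ln2}\beta+\frac2{z^3}\Big).
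$$

The second term of Eq. (B3) therefore has mean square $O(z^{-2}+N^{-1})$. Together with Eq. (B2), this gives $\omega_\beta(m_s^2)\ge3/4$ for large $d$. ∎

## References

[1] J. Gelhausen, M. Buchhold, A. Rosch and P. Strack, SciPost Phys. **1**, 004 (2016); arXiv:1608.01319.

[2] Y. Zhang, L. Yu, J.-Q. Liang, G. Chen, S. Jia and F. Nori, Sci. Rep. **4**, 4083 (2014).

[3] A. Langheld, M. Hörmann and K. P. Schmidt, arXiv:2409.15082.

[4] J. Leibig, M. Hörmann, A. Langheld, A. Schellenberger and K. P. Schmidt, arXiv:2601.10210.

[5] M. Hörmann, arXiv:2606.26081.

[6] A. N. Mikheev, H. Hosseinabadi and J. Marino, arXiv:2504.06267.

[7] J.-L. Wang, J. Li and Q.-H. Chen, arXiv:2602.09912.

[8] A. V. Bezvershenko, C.-M. Halati, A. Sheikhan, C. Kollath and A. Rosch, Phys. Rev. Lett. **127**, 173606 (2021); arXiv:2012.11823.

[9] D. Roberts and A. A. Clerk, arXiv:2307.06946.

[10] R. A. Marcus, J. Chem. Phys. **24**, 966 (1956).

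[11] M. Yue, Z. Wang, B. Mukherjee and Z. Cai, Phys. Rev. B **103**, L201113 (2021); arXiv:2103.15287.

[12] E. B. Davies, Commun. Math. Phys. **39**, 91 (1974); A. Frigerio, Commun. Math. Phys. **63**, 269 (1978).

[13] S. B. Jäger and R. Betzholz, arXiv:2305.03183.

[14] M. Metcalf, J. E. Moussa, W. A. de Jong and M. Sarovar, arXiv:1909.02023.

[15] L. Onsager, Phys. Rev. **65**, 117 (1944); C. N. Yang, Phys. Rev. **85**, 808 (1952).

[16] J. Kahn, Combin. Probab. Comput. **10**, 219 (2001); D. Galvin and J. Kahn, Combin. Probab. Comput. **13**, 137 (2004).

[17] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978); M. Biskup, in *Methods of Contemporary Mathematical Statistical Physics*, Lecture Notes in Mathematics **1970** (Springer, 2009).

[18] D. Hadas and Y. Spinka, preprint on the critical fugacity of the hard-core model in high dimensions (cited from memory for the idea only; no result of it is used).
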